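\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{The entropic form of McKean's conjecture: exact asymptotics of the $H$-functional for Maxwellian molecules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolera and Regazzini proved that, under a fourth-moment and a Fourier-decay assumption, solutions of the spatially homogeneous Boltzmann equation for Maxwellian molecules are within $Ce^{-\lambda t}$ of equilibrium in total variation, $\lambda$ being the spectral gap. We treat a stronger measure of the distance from equilibrium, the relative entropy $H(t)$, and replace the upper bound by an asymptotic formula. The formula holds for every angular kernel with $0<\lambda<\infty$, with or without cutoff, and for every finite-energy solution whose entropy is finite at some time. It gives a necessary and sufficient condition for $H(t)=O(e^{-2\lambda t})$. The critical order of moments is not $4$ but an explicit number $p_b>8$. If the moment of order $p_b$ is finite, $e^{2\lambda t}H(t)$ converges to an explicit constant. If a moment of lower order is infinite, $e^{2\lambda t}H(t)$ is unbounded. The proof has three steps: a separation of the entropy into bulk and tail, a comparison of the tail with a one-dimensional jump process, and an analysis of the low modes of the bulk.
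\end{abstract}

\tableofcontents

\section{Introduction and new results}

McKean \cite{McK} proposed to view the relaxation of a Maxwellian gas as a central limit theorem, and expected the linearized equation to dictate its speed. For the total variation distance this was confirmed in \cite{DGR} for Kac's model and in \cite{DR} for the Boltzmann equation.

The present paper answers the same question for the relative entropy, which is the quantity in the $H$-theorem and which dominates the square of the total variation distance. We find its leading term for large times, without assuming regularity or moments beyond the energy.

\subsection{The equation}

For $x\in(0,1)$ put $y=\sqrt{1-x^2}$. A collision with parameter $x$ turns the velocities $v,w\in\mathbb R^3$ into
\[
v_*=y^2v+x^2w+xy|v-w|\,\nn,\qquad w_*=v+w-v_*,
\]
where $\nn$ is uniform on the unit circle orthogonal to $v-w$. Given a measurable kernel $b\ge0$, set
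\[
\cB\psi(v,w)=\frac12\int_0^1\E_\nn\big[\psi(v_*)+\psi(w_*)-\psi(v)-\psi(w)\big]\,b(x)\,dx .
\]
The equation of \cite{DR}, on the same time scale, is
\begin{equation}\label{eq}
\frac{d}{dt}\int\psi\,d\mu_t=\iint\cB\psi\,d\mu_t\,d\mu_t
\end{equation}
for all $\psi\in C^2$ with bounded second derivatives. Our only assumption on $b$ is
\begin{equation}\label{gap}
0<\lambda:=2\int_0^1x^2y^2\,b(x)\,dx<\infty .
\end{equation}
In the notation of \cite{DR}, $\lambda=-\Lambda_b$. Condition \eqref{gap} is weaker than the weak cutoff used there. By Taylor's formula,
\begin{equation}\label{Bbound}
|\cB\psi(v,w)|\le C\lambda|v-w|^2\sup\{|\nabla^2\psi(z)|:|z|^2\le|v|^2+|w|^2\}.
\end{equation}

For each probability measure $\mu_0$ of finite energy there is a unique solution conserving momentum and energy \cite{Ta,TV,Mo}. It is the weak limit, as $r\uparrow1$, of the solutions with datum $\mu_0$ and the integrable kernels $b_r=b\,\one_{\{x\le r,\,y\le r\}}$. We write $B_r=\int b_r$ and $B=\int b\in(0,\infty]$.

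Point masses being stationary, we may and do assume
\begin{equation}\label{norm}
\int v\,d\mu_0=0,\qquad\int|v|^2d\mu_0=3 .
\end{equation}
The equilibrium is then the standard Gaussian law $\gamma$. Put $\mm_p=\int|v|^pd\mu_0$ and $\Sigma=\int v\otimes v\,d\mu_0-\mathrm{Id}$. Quadratic test functions in \eqref{eq} show that $\int v\otimes v\,d\mu_t=\mathrm{Id}+e^{-3\lambda t/2}\Sigma$. Finally, let
\[
\kk=15+\tfrac12\operatorname{tr}\Sigma^2,\qquad
\qq=\int|v|^2v\,d\mu_0\ \text{ if }\mm_4<\infty,\qquad \qq=0\ \text{ if }\mm_4=\infty .
\]

\subsection{The conjecture and its motivations}

The number $\lambda$ is the spectral gap of the linearized collision operator. Theorem 1.1 of \cite{DR} states that, under weak cutoff,
\begin{equation}\label{DRbound}
d_{\rm TV}(\mu_t,\gamma)\le C(\mu_0)e^{-\lambda t},
\end{equation}
provided $\mm_4<\infty$ and $\hat\mu_0$ decays like a negative power at infinity.

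Let $\Phi(z)=z\log z-z+1$. The relative entropy is $H(\mu|\gamma)=\int\Phi(F)\,d\gamma$ if $\mu=F\gamma$, and is $+\infty$ if $\mu$ has no density. We write $H(t)=H(\mu_t|\gamma)$. Since $\Phi(1+z)\sim z^2/2$ near $z=0$, linearization predicts
\begin{equation}\label{conj}
H(t)=O(e^{-2\lambda t}).
\end{equation}
We call \eqref{conj} the entropic form of McKean's conjecture. By Pinsker's inequality $2d_{\rm TV}^2\le H$, it implies \eqref{DRbound}. The converse fails because the entropy is linear, not quadratic, in the energy of very fast particles.

The relevant decay rates are
\[
\lambda_p=\int_0^1(1-x^p-y^p)\,b(x)\,dx\qquad(p\ge2).
\]
They increase strictly and continuously from $0$ to $B$, and $\lambda_4=\lambda$. Moreover
\[
\lambda_8=\int(4x^2y^2-2x^4y^4)\,b\,dx<2\lambda=\int4x^2y^2\,b\,dx<B .
\]
Hence there is a unique $p_b\in(8,\infty)$ with
\[
\lambda_{p_b}=2\lambda .
\]

\subsection{A glance at the literature}

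Earlier work follows four directions.

1) \emph{Probability metrics and Wild sums.} For smooth data and cutoff kernels, \cite{CGT} reaches every rate smaller than $\lambda$ in total variation. The endpoint is due to \cite{DR}. Heavy tails can make the convergence arbitrarily slow \cite{CL}.

2) \emph{Entropy production.} Quantitative $H$-theorems begin with \cite{CC}; see also \cite{V03}. The linear inequality between entropy and entropy production fails for Maxwellian molecules \cite{BC}. The recent classification \cite{WL} shows that angular singularities do not restore it.

3) \emph{Linearization.} It gives exponential decay in $L^2(\gamma)$, hence in entropy, for data close to equilibrium in that space \cite{Do}. For hard spheres, an $H$-theorem with the spectral gap as its rate is proved in \cite{GMM}, where it is noted that linearization suggests twice that rate.

4) \emph{The entropic central limit theorem.} For sums of independent variables, \cite{BCG} gives an expansion of the entropy in which squared cumulants compete with a tail term. This is the closest analogue of our result, and we borrow from it the idea of cutting space at a logarithmic level.

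We know of no earlier proof of \eqref{conj} for general data.

\subsection{The main result}

Throughout, we assume \eqref{gap}, \eqref{norm} and
\begin{equation}\label{fin}
H(t_0)<\infty\quad\text{for some }t_0\ge0 .
\end{equation}

\begin{thm}\label{T1}
\begin{enumerate}
\item[(i)] If $\mm_{p_b}<\infty$, then
\[
\lim_{t\to\infty}e^{2\lambda t}H(t)=\mathfrak c(\mu_0):=\frac{(\mm_4-\kk)^2}{240}+\frac{|\qq|^2}{20}.
\]
\item[(ii)] Let $2<p<p_b$. If $\mm_p<\infty$, then $H(t)=O(t^{1-p/2}e^{-\lambda_pt})$. If $\mu_0\{|v|>R\}\sim AR^{-p}$ as $R\to\infty$, with $A>0$, then
\[
H(t)\sim\frac{A}{p-2}\,(2\lambda_pt)^{1-p/2}e^{-\lambda_pt}.
\]
\item[(iii)] Let $2<p\le p_b$. If $H(t)=O(e^{-\lambda_pt})$, then $\mm_{p'}<\infty$ for all $p'<p$. In particular, \eqref{conj} forces all moments of order less than $p_b$ to be finite.
\end{enumerate}
\end{thm}

\noindent\emph{Remarks}
\begin{enumerate}
\item Without \eqref{fin} the entropy is identically infinite. If $B<\infty$, then $\mu_t\ge e^{-Bt}\mu_0$ and \eqref{fin} means $H(0)<\infty$. If the angular singularity is of inverse-power type, as for true Maxwell molecules, every finite-energy datum other than a point mass produces an $H^\infty$ density at positive times \cite{MY}. For these kernels \eqref{fin} is automatic.
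\item Under (i), Pinsker's inequality gives \eqref{DRbound} with no Fourier decay and no weak cutoff, and it gives $\limsup e^{\lambda t}d_{\rm TV}(\mu_t,\gamma)\le\sqrt{\mathfrak c(\mu_0)/2}$. The theorem of \cite{DR} also covers data with only four moments, and some singular data for cutoff kernels. We do not reprove those cases. By (iii) and Remark 1, the stronger statement \eqref{conj} is false in that generality.
\item For isotropic scattering, $b(x)=2x$, one has $\lambda_p=1-4/(p+2)$ and $p_b=10$.
\end{enumerate}

\subsection{A probabilistic formula for the entropy}

Theorem \ref{T1} follows from a formula that needs no moment assumption. Let $Z_t\in(0,1]$ start at $1$, jump from $z$ to $x^2z$ at rate $x^2b(x)dx$, and jump from $z$ to $y^2z$ at rate $y^2b(x)dx$. Then $X_t=-\log Z_t$ is a driftless subordinator whose L\'evy measure has mass $B$, and
\begin{equation}\label{Zmom}
\E Z_t^k=e^{-\theta_kt},\qquad\theta_k:=\lambda_{2k+2}\quad(k\ge0).
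\end{equation}
In the cutoff case $Z_t$ is a size-biased pick among the squared weights $\pi_{j,\nu}^2$ of \cite{DR}, that is, a tagged fragment in the sense of \cite{Be}. Define
\begin{gather*}
\cD(t)=\E\int\min\{Z_t|v|^4,|v|^2\}\,d\mu_0,\qquad
V_t(a)=\E\int\big(|v|^2-a/Z_t\big)_+d\mu_0,\\
\cE(t)=\sup_{l\ge1}\Big\{\tfrac12V_t(2l)-e^{-l}\Big\}\ge0 .
\end{gather*}
These functions depend only on $b$ and on the law of $|v|$ under $\mu_0$. The inequalities $z-z^2\le\min(z,1)\le z$, together with \eqref{Zmom} and Fatou's lemma, give
\begin{equation}\label{Dlim}
e^{\lambda t}\cD(t)\to\mm_4\in(0,\infty].
\end{equation}

\begin{thm}\label{T2}
As $t\to\infty$,
\begin{equation}\label{main}
H(t)=\frac{\big(\cD(t)-\kk e^{-\lambda t}\big)^2}{240}+\frac{|\qq|^2}{20}e^{-2\lambda t}+\cE(t)+o\big(\cD(t)^2+\cE(t)\big).
\end{equation}
Moreover, \eqref{conj} holds if and only if $V_t(t)=O(e^{-2\lambda t})$.
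\end{thm}

Thus $H\sim\cD^2/240+\cE$ if $\mm_4=\infty$, and $H\sim\mathfrak c(\mu_0)e^{-2\lambda t}+\cE$ if $\mm_4<\infty$ and $\mathfrak c(\mu_0)>0$. If $\mathfrak c(\mu_0)=0$, the formula determines $H$ only up to $o(e^{-2\lambda t}+\cE)$. The next theorem goes further when all moments are finite. Let $W_N(t)=\sum_\varphi(\int\varphi\,d\mu_t)^2$, where $\varphi$ runs over an $L^2(\gamma)$-orthonormal basis of the polynomials of degree at most $N$ with zero Gaussian mean.

\begin{thm}\label{T3}
Let all moments of $\mu_0$ be finite. For every $\sigma<B$ and every sufficiently large $N$,
\[
H(t)=\big(\tfrac12+o(1)\big)W_N(t)+o(e^{-\sigma t}).
\]
If $B=\infty$ and $\mu_0\ne\gamma$, then $H(t)\sim c\,t^je^{-\varsigma t}$ for some $c>0$, $\varsigma>0$ and integer $j\ge0$.
\end{thm}

\section{Proofs}

We begin with Theorem \ref{T2}. Five auxiliary propositions are stated where they are needed and proved in the Appendix. Constants $c,C>0$ may depend on $b$, $\mu_0$ and fixed parameters, but not on the times $s,t$ or the level $a$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\gamma)$, and $\Pi_N$ is the orthogonal projection onto polynomials of degree at most $N$.

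\subsection{Proof of formula (\ref{main})}

\subsubsection{Classical tools}

\emph{The Ornstein--Uhlenbeck semigroup} (see \cite{BGL}). Let $P_\rho\mu$ be the law of $\rho v+\sqrt{1-\rho^2}\,z$ under $\mu(dv)\gamma(dz)$. On densities relative to $\gamma$, $P_\rho$ is a symmetric Markov operator with kernel
\begin{equation}\label{mehler}
k_\rho(v,z)\le(1-\rho^2)^{-3/2}e^{|v|^2/2}.
\end{equation}
It multiplies Hermite polynomials of degree $k$ by $\rho^k$. It is a contraction from $L^p(\gamma)$ to $L^q(\gamma)$ when $\rho^2(q-1)\le p-1$ (hypercontractivity).

The Fisher information $I(F\gamma)=\int|\nabla F|^2F^{-1}d\gamma$ is convex and weakly lower semicontinuous, and $I(P_r\mu)$ is nondecreasing in $r$. De Bruijn's identity reads
\begin{equation}\label{deB}
H(\mu|\gamma)=H(P_\rho\mu|\gamma)+\Delta_\rho(\mu),\qquad\Delta_\rho(\mu):=\int_\rho^1I(P_r\mu)\,\frac{dr}r .
\end{equation}
So $\Delta_\rho$ is convex and weakly lower semicontinuous, and $\Delta_0=H(\cdot|\gamma)$.

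\emph{Bobylev's identity} \cite{Bo}. Let $\cC_x[\mu,\nu]$ be the law of $v_*$ when $(v,w)$ has law $\mu\otimes\nu$. For integrable $b$, equation \eqref{eq} is $\partial_t\mu_t=\int(\cC_x[\mu_t,\mu_t]-\mu_t)\,b\,dx$. One has
\begin{equation}\label{bob}
\widehat{\cC_x[\mu,\nu]}(\xi)=\E_\nn\,\hat\mu(\xi^+)\hat\nu(\xi^-),\qquad\xi^+=y^2\xi+xy|\xi|\nn,\quad\xi^-=\xi-\xi^+,
\end{equation}
where now $\nn\perp\xi$. Note that $|\xi^+|=y|\xi|$ and $|\xi^-|=x|\xi|$. It follows that $P_\rho$ commutes with collisions, and that
\begin{equation}\label{lin}
\cC_x[\mu,\gamma]=P_yR_y\mu,\qquad\cC_x[\gamma,\mu]=P_xR_x\mu .
\end{equation}
Here $R_y$ is the Markov operator that replaces $v$ by $yv+x|v|\nn$ with $\nn\perp v$. It preserves $\gamma$.

\emph{Villani's theorem} \cite{V98} (see also \cite{MT}). For an integrable Maxwellian kernel, the normalized gain operator $\mu\mapsto B^{-1}\int\cC_x[\mu,\mu]\,b\,dx$ does not increase the Fisher information, and neither does the flow. Since both commute with $P_r$, neither increases $\Delta_\rho$. This way of passing from Fisher information to entropy goes back to \cite{CS,CC}.

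\emph{The spectrum} (see \cite{Bo}). The linearized operator $L\varphi(v)=2\int\cB\varphi(v,w)\gamma(dw)$ has an orthonormal basis of polynomial eigenfunctions, and those of degree at most $N$ span the range of $\Pi_N$. Each is a Laguerre polynomial in $|v|^2$ times a solid harmonic. If $\varphi$ has degree $k\ge1$ and harmonic degree $j$, then $L\varphi=-\lambda_\varphi\varphi$ with
\[
\lambda_\varphi=\int_0^1\big[1-x^k\mathrm P_j(x)-y^k\mathrm P_j(y)\big]\,b\,dx,
\]
where $\mathrm P_j$ is the Legendre polynomial. The null space is spanned by $1,v,|v|^2$. The pairs $(k,j)=(4,0),(3,1)$ give $\lambda_\varphi=\lambda$, with eigenfunctions
\begin{equation}\label{modes}
\frac{|v|^4-10|v|^2+15}{\sqrt{120}},\qquad\frac{v_i(|v|^2-5)}{\sqrt{10}}\quad(i=1,2,3).
\end{equation}
All other eigenvalues exceed $\lambda$. Indeed, $(2,2)$ and $(3,3)$ give $3\lambda/2$ and $9\lambda/4$. For $k\ge4$ we have $\lambda_\varphi\ge\lambda_k$, strictly if $j>0$.

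\subsubsection{The reference scale}

Fix $\sigma\in[2\lambda,B)$. For Theorem \ref{T2} we shall take $\sigma=2\lambda$. For an integer $m\ge3$ put
\[
S_t(a)=\E\int|v|^2\min\{1,(Z_t|v|^2/a)^m\}\,d\mu_0 .
\]
Then $V_t\le S_t$, the function $S_t(a)$ is nonincreasing in $a$, and $a^mS_t(a)$ is nondecreasing. For $s\le t$ and $a\le a'$, the definitions and the independence of the increments of $X$ give
\begin{gather}
S_t(a)=\E S_s(a/Z_{t-s})\ge e^{-\theta_m(t-s)}S_s(a),\qquad\cD(t)\ge e^{-\lambda(t-s)}\cD(s),\label{slow}\\
0\le V_t(a)-V_t(a')\le(a'/a-1)\,S_t(a).\label{Vlip}
\end{gather}

\begin{prop}\label{Pdoub}
If $m$ is large enough, then $S_t(a)\le C\big(V_t(a)+e^{-\sigma t}\big)$ for all $t\ge0$ and $a>0$.
\end{prop}

\begin{prop}\label{Pzero}
$H(t)$ is nonincreasing and tends to $0$.
\end{prop}

Fix $m$ as in Proposition \ref{Pdoub}, with $\theta_m>\sigma$. For a parameter $\kappa\in(0,\theta_{m+1})$ define
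\[
\eta(t)=\sup_{0\le s\le t}e^{-\kappa(t-s)}\min\{1,H(s)+e^{-\sigma s}\},\qquad\ell(t)=\log\frac e{\eta(t)}\ge1 .
\]
The function $\eta$ is nonincreasing and tends to $0$. Furthermore,
\begin{equation}\label{eta}
\eta(t)\ge\max\{e^{-\kappa t},e^{-\sigma t}\},\qquad\eta(s)\le e^{\kappa(t-s)}\eta(t)\quad(s\le t),
\end{equation}
and $H(t)\le\eta(t)$ whenever $\eta(t)<1$. We write $\eta,\ell$ for $\eta(t),\ell(t)$.

We shall use the following \emph{absorption principle}. Suppose that $\omega(t)\ge ce^{-\sigma t}$ and that $\omega(s)\le Ce^{\kappa(t-s)}\omega(t)$ for $s\le t$. Then
\begin{equation}\label{absorb}
H(t)\le C\omega(t)+o(\eta(t))\quad\Longrightarrow\quad\eta(t)\le C\omega(t).
\end{equation}
Indeed, the hypothesis gives $\min\{1,H(s)+e^{-\sigma s}\}\le C\omega(s)+\eta(s)/2$ for all $s\ge0$. Multiplying by $e^{-\kappa(t-s)}$ and taking the supremum gives $\eta(t)\le C\omega(t)+\eta(t)/2$.

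\subsubsection{Separation of bulk and tail}

For a law $\mu$ put
\[
U_\mu(a)=\int(|v|^2-a)_+d\mu,\qquad J_\mu(a)=\iint_{|v|^2+|w|^2>a}|v|^2|w|^2\,d\mu\,d\mu .
\]
If $\mu=F\gamma$, write $F=1+u+f$ with $u=\min(F,2)-1$ and $f=(F-2)_+$. For $\mu=\mu_t$ these objects are denoted by $U_t,J_t,u_t,f_t$.

The next two propositions do not involve time. In them $\mu$ satisfies \eqref{norm}, $\eta\le1$ is any positive number with $H(\mu|\gamma)\le\eta$, and $\ell=\log(e/\eta)$. The symbol $o$ refers to $\eta\to0$, uniformly in $\mu$, with the other parameters fixed.

\begin{prop}\label{Pstatic}
For $0<\delta\le1$,
\begin{gather}
\|u\|^2+\int f\,d\gamma\le C\eta,\qquad\int|v|^2f\,d\gamma\le C\ell\eta,\label{E1}\\
\int_{|v|^2>2(1+\delta)\ell}|v|^2d\mu+J_\mu\big(2(1+\delta)\ell\big)\le C_\delta\eta .\label{E2}
\end{gather}
For $\delta,\rho\in(0,1)$ and $N\ge0$,
\begin{align}
H(\mu|\gamma)&\ge\tfrac12\|\Pi_Nu\|^2+\tfrac{1-\delta}2U_\mu\big(2(1+\delta)\ell\big)-o(\eta),\label{low}\\
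H(P_\rho\mu|\gamma)&\le\tfrac12\|\Pi_Nu\|^2+\tfrac12U_\mu(2\ell/\rho^2)+C\rho^{2N}\eta+o(\eta).\label{up}
\end{align}
The constants denoted by $C$ are absolute.
\end{prop}

\begin{prop}\label{Pgain}
Let $r<1$ be such that $B_r>0$, and put $\cQ_r[\mu]=B_r^{-1}\int\cC_x[\mu,\mu]\,b_r\,dx$. Then
\[
\Delta_\rho(\cQ_r[\mu])\le C_r\log(1/\rho)\,\eta+o(\eta).
\]
\end{prop}

We return to the solution and show that $\Delta_\rho(\mu_t)$ is negligible. Let $\eps>0$. Since $\kappa<B$, we can choose $r$ with $B_r>\kappa$. Next choose $T$ with $e^{-(B_r-\kappa)T}\le\eps$, and then $\rho\in(1/2,1)$ with $C_re^{\kappa T}\log(1/\rho)\le\eps$.

For $r'\in(r,1)$, let $\tilde\mu_s$ solve the equation with kernel $b_{r'}$ and datum $\mu_{t-T}$. For large $t$, its entropy is at most $\eta(t-T)\le e^{\kappa T}\eta$. Proposition \ref{Pgain} then gives $\Delta_\rho(\cQ_r[\tilde\mu_s])\le2\eps\eta$ for large $t$, uniformly in $s$ and $r'$.

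In Duhamel's formula split $b_{r'}=b_r+(b_{r'}-b_r)$. Convexity, and Villani's theorem for the second part, yield
\[
\Delta_\rho(\tilde\mu_s)\le e^{-B_{r'}s}\Delta_\rho(\tilde\mu_0)+\int_0^se^{-B_{r'}(s-\tau)}\big[2B_r\eps\eta+(B_{r'}-B_r)\Delta_\rho(\tilde\mu_\tau)\big]d\tau .
\]
By Gronwall's lemma, $\Delta_\rho(\tilde\mu_T)\le e^{-B_rT}\Delta_\rho(\tilde\mu_0)+2\eps\eta\le3\eps\eta$. Letting $r'\uparrow1$ and using lower semicontinuity, we obtain
\begin{equation}\label{smooth}
\Delta_\rho(\mu_t)\le3\eps\eta(t)\qquad\text{for all large }t .
\end{equation}

The tail of $\mu_t$ is controlled by the next proposition. Put
\[
\cR_t(a)=\int_0^t\E\big[Z_{t-s}J_s(a/Z_{t-s})\big]ds,\qquad M_t(a)=S_t(a)+\eta(t)\big(\ell(t)/a\big)^m .
\]

\begin{prop}\label{Ptail}
\emph{(a)} Let $\Psi\in C^2[0,\infty)$ satisfy $\Psi(0)=0$, with $\Psi''$ compactly supported. Suppose that $\Psi''=2\alpha$ on $[0,a]$ and $|\Psi''-2\alpha|\le2K$ everywhere. Then
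\begin{multline*}
\Big|\int\Psi(|v|^2)\,d\mu_t-\E\int Z_t^{-1}\Psi(Z_t|v|^2)\,d\mu_0\\
-\alpha\big(15-\kk e^{-\lambda t}+\tfrac12e^{-3\lambda t}\operatorname{tr}\Sigma^2\big)\Big|\le2\lambda K\,\cR_t(a).
\end{multline*}

\emph{(b)} For $a>0$ and $0<\delta<1$,
\[
V_t(a)\le U_t(a)\le V_t\big((1-\delta)a\big)+C_\delta a^{-1}\cR_t\big((1-\delta)a\big).
\]

\emph{(c)} One has $S_t(\ell)\le C\eta$, and hence $S_t(1)\le C\ell^m\eta$. For $0<\delta\le1$ and $a\ge2(1+\delta)\ell$,
\[
J_t(a)+\cR_t(a)\le C_\delta M_t(a)\le C_\delta'\,\eta .
\]
\end{prop}

Parts (b) and (c) give $U_t(2\ell/\rho^2)\le V_t(2\ell)+O(\eta/\ell)$. Together with \eqref{Vlip}, they also give $(1-\delta)U_t(2(1+\delta)\ell)\ge V_t(2\ell)-C\delta\eta$, with $C$ independent of $\delta$. Insert these bounds in \eqref{up} and \eqref{low}, and use \eqref{deB} and \eqref{smooth}. After renaming $\eps$, we conclude that for every $\eps>0$ and every sufficiently large $N$,
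\begin{equation}\label{struct}
\Big|H(t)-\tfrac12\|\Pi_Nu_t\|^2-\tfrac12V_t(2\ell)\Big|\le\eps\eta\qquad\text{for all large }t .
\end{equation}

\subsubsection{The low modes}

Fix a large $t$, put $a=8\ell(t)^2$, and take a smooth $\chi$ with $\one_{[0,1]}\le\chi\le\one_{[0,2]}$. For a polynomial $\varphi$ let $\psi=\varphi\,\chi(|v|^2/a)$. Both $\psi$ and $\nabla^2\psi$ are $O(\ell^C)$, and $\cB\psi=\cB\varphi$ on $\{|v|^2+|w|^2\le a\}$.

Let $s\le t$ with $\eta(s)<1$. We use \eqref{Bbound}, \eqref{E1}, the bounds $0\le1+u_s\le2$, and $e^{-a/2}\le\eta(t)^4$. They give
\begin{align}
\int\psi\,d\mu_s&=\int\varphi\,d\gamma+\langle\varphi,u_s\rangle+O(\ell^C\eta(s)),\label{repl}\\
\iint\cB\psi\,d\mu_s\,d\mu_s&=\iint\cB\varphi\,(1+u_s(v))(1+u_s(w))\,d\gamma\,d\gamma+O(\ell^C\eta(s))\notag\\
&=\langle L\varphi,u_s\rangle+O(\ell^C\eta(s)).\notag
\end{align}
In the last step the term quadratic in $u_s$ is $O(\|u_s\|^2)$.

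If $\varphi$ is an eigenfunction with $\lambda_\varphi>0$, it follows that
\[
\frac d{ds}\int\psi\,d\mu_s=-\lambda_\varphi\int\psi\,d\mu_s+O(\ell^C\eta(s)).
\]
This is trivially true when $\eta(s)=1$ as well. Integrating,
\begin{equation}\label{mode}
|\langle\varphi,u_t\rangle|\le C\ell^C\Big(e^{-\lambda_\varphi t}+\eta(t)+\int_0^te^{-\lambda_\varphi(t-s)}\eta(s)\,ds\Big).
\end{equation}
If $\lambda_\varphi=0$, the conservation laws give $\langle\varphi,u_t\rangle=-\langle\varphi,f_t\rangle=O(\ell\eta)$.

For the rest of the proof of \eqref{main}, $\sigma=2\lambda$.

\medskip\emph{A first bound.} Take $\kappa=3\lambda/2$. By \eqref{eta}, $e^{-\lambda t}\le\eta^{2/3}$ and $\eta(s)\le\eta(s)^{3/5}\le e^{9\lambda(t-s)/10}\eta^{3/5}$. Hence \eqref{mode} gives $\|\Pi_Nu_t\|^2=o(\eta)$ for each $N$. Since $V_t(2\ell)\le\cD(t)$, \eqref{struct} gives $H\le\cD/2+o(\eta)$. By \eqref{slow} and \eqref{absorb},
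\begin{equation}\label{first}
\min\{1,H(t)+e^{-2\lambda t}\}\le C\cD(t)\qquad(t\ge0).
\end{equation}
This inequality does not involve $\kappa$. From now on we fix $\kappa\in(\theta_m,\theta_{m+1})$.

\medskip\emph{The kurtosis.} Apply Proposition \ref{Ptail}(a) to $\Psi(z)=z^2\chi(z/a)$, for which $\alpha=1$ and $K\le C$. Since $|\Psi(z)-\min(z^2,z)|\le Caz\one_{z>1}$,
\[
\E\int Z_t^{-1}\Psi(Z_t|v|^2)\,d\mu_0=\cD(t)+O(aS_t(1)).
\]
By Proposition \ref{Ptail}(c), \eqref{repl} and $\eta\ge e^{-2\lambda t}$, we get
\begin{equation}\label{kurt}
\langle|v|^4,u_t\rangle=\cD(t)-\kk e^{-\lambda t}+o(\sqrt\eta).
\end{equation}
As $\|u_t\|\le C\sqrt\eta$, this also shows that $\cD(t)\le C\sqrt\eta$. Moreover, \eqref{first} and \eqref{slow} give $\eta(s)\le C\cD(s)\le Ce^{\lambda(t-s)}\cD(t)$. Therefore
\begin{equation}\label{eta2}
\eta(s)\le C\min\big\{1,\,e^{\lambda(t-s)}\sqrt{\eta(t)}\big\}\qquad(s\le t).
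\end{equation}

\medskip\emph{Modes with $\lambda_\varphi>\lambda$.} Choose $\vartheta\in(0,1)$ with $\lambda':=\lambda+\vartheta(\kappa-\lambda)<\lambda_\varphi$. A geometric mean of \eqref{eta} and \eqref{eta2} gives $\eta(s)\le Ce^{\lambda'(t-s)}\eta^{(1+\vartheta)/2}$. Also $e^{-\lambda_\varphi t}\le\eta^{\lambda_\varphi/(2\lambda)}$. So \eqref{mode} yields
\begin{equation}\label{high}
\langle\varphi,u_t\rangle=o(\sqrt\eta).
\end{equation}

\medskip\emph{The heat flux.} Let $\varphi=v_i|v|^2$. The function $\cB\varphi$ is a homogeneous cubic polynomial in $(v,w)$, and setting $w=0$ gives $\cB\varphi(v,0)=-\frac\lambda2\varphi(v)$. Hence
\[
\cB\varphi=-\tfrac\lambda2\big(\varphi(v)+\varphi(w)\big)+\varphi_1(v,w),
\]
where each monomial of $\varphi_1$ has degree one in $v$ or in $w$. In particular $\iint\varphi_1\,d\mu_s\,d\mu_s=0$.

The function $\cB\psi+\frac\lambda2(\psi(v)+\psi(w))-\varphi_1$ vanishes when $|v|^2+|w|^2\le a$. For $|w|\le|v|$ it is bounded by $C|v|^2(\sqrt a+|w|)$, because $|\nabla^2\psi|\le C\sqrt a$. Consequently
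\begin{equation}\label{flux}
\Big|\frac d{ds}\int\psi\,d\mu_s+\lambda\int\psi\,d\mu_s\Big|\le C\sqrt a\,J_s(a/2)\le C\ell\big(S_s(a)+\ell^{-m}\eta(s)\big).
\end{equation}
By \eqref{eta2}, $\int_0^te^{-\lambda(t-s)}\eta(s)\,ds\le C\ell\sqrt\eta$. Since $m\ge3$, the last term of \eqref{flux} contributes $o(\sqrt\eta)$ after integration.

To handle $S_s(a)$, let $g(z)=z/(1+z)$. For $0<\zeta<1$ one has $g(\zeta z)-\zeta g(z)\ge\zeta(1-\zeta)g(z)^2$. Hence the generator $\mathcal G$ of $Z$ satisfies
\[
\mathcal Gg+\lambda g\ge\tfrac\lambda2g^2\ge\tfrac\lambda8\min(1,z^m).
\]
Apply Dynkin's formula to $e^{\lambda s}g(Z_s|v|^2/a)$, integrate against $|v|^2d\mu_0$, and use $g(z/a)\le a^{-1}\min(z,1)+\one_{z>1}$. The result is
\begin{equation}\label{dyn}
e^{-\lambda t}\int|v|^2g(|v|^2/a)\,d\mu_0+\frac\lambda8\int_0^te^{-\lambda(t-s)}S_s(a)\,ds\le\frac{\cD(t)}a+S_t(1)\le\frac{C\sqrt\eta}a .
\end{equation}
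Integrating \eqref{flux} now gives $\int\psi\,d\mu_t=e^{-\lambda t}\int\psi\,d\mu_0+o(\sqrt\eta)$.

If $\mm_4<\infty$, then $\int\psi\,d\mu_0\to q_i$. If $\mm_4=\infty$, use
\[
|\psi|\le R|v|^2+3aR^{-1}|v|^2g(|v|^2/a)\qquad(R>0).
\]
With \eqref{dyn} this gives $e^{-\lambda t}|\int\psi\,d\mu_0|\le3Re^{-\lambda t}+C\sqrt\eta/R$. Here $e^{-\lambda t}=o(\cD)=o(\sqrt\eta)$ by \eqref{Dlim}, and $R$ is arbitrary. In both cases,
\begin{equation}\label{heat}
\langle v_i|v|^2,u_t\rangle=q_ie^{-\lambda t}+o(\sqrt\eta).
\end{equation}

\subsubsection{The final step}

Expand $\Pi_Nu_t$ in eigenfunctions, and use \eqref{modes}, \eqref{kurt}, \eqref{high} and \eqref{heat} in \eqref{struct}. Since $\eps$ is arbitrary,
\begin{equation}\label{almost}
H(t)=\frac{(\cD(t)-\kk e^{-\lambda t})^2}{240}+\frac{|\qq|^2}{20}e^{-2\lambda t}+\tfrac12V_t(2\ell)+o(\eta).
\end{equation}

We next identify the tail term. Let $0<\delta<1/2$. The choice $l=(1+\delta)\ell$ and \eqref{Vlip} give $\cE\ge\frac12V_t(2\ell)-C\delta\eta-o(\eta)$. For $l\ge(1-\delta)\ell$, \eqref{Vlip} gives $V_t(2l)\le V_t(2\ell)+C\delta\eta$. For $1\le l\le(1-\delta)\ell$ and large $t$, we have $V_t(2l)\le S_t(1)\le C\ell^m\eta<e^{-l}$. Hence
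\begin{equation}\label{Eid}
\cE(t)=\tfrac12V_t(2\ell)+o(\eta).
\end{equation}

It remains to bound $\eta$. Put $\omega(t)=\cD(t)^2+S_t(\ell(t))$. By \eqref{almost}, $H\le C\omega+o(\eta)$. By \eqref{eta}, $\ell(t)/\ell(s)\le1+\kappa(t-s)$, so \eqref{slow} gives
\[
S_s(\ell(s))\le(1+\kappa(t-s))^me^{\theta_m(t-s)}S_t(\ell(t)).
\]
Since $\kappa>\theta_m>2\lambda$, the principle \eqref{absorb} applies and gives $\eta\le C\omega$. By Proposition \ref{Pdoub} and \eqref{Eid},
\[
\omega\le C\big(\cD^2+V_t(2\ell)\big)\le C(\cD^2+\cE)+o(\eta).
\]
So $\eta\le C(\cD^2+\cE)$ for large $t$, and \eqref{almost} becomes \eqref{main}.\qed

\subsection{Proof of Theorem \ref{T1} and of the criterion in Theorem \ref{T2}}

\emph{Parts (i) and (ii).} We have $V_t(a)=\E U_0(a/Z_t)$. If $\mm_p<\infty$, or if the tail of $\mu_0$ is as in (ii), then $U_0(z)\le Cz^{1-p/2}$. By \eqref{Zmom},
\[
V_t(a)\le Ca^{1-p/2}e^{-\lambda_pt}.
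\]
For fixed $\delta>0$ and large $t$, the values $l\le(1-\delta)\lambda_pt$ therefore give negative terms in the supremum defining $\cE$. Thus
\[
\tfrac12V_t\big(2(1+\delta)\lambda_pt\big)-e^{-(1+\delta)\lambda_pt}\le\cE(t)\le\tfrac12V_t\big(2(1-\delta)\lambda_pt\big).
\]
In particular $\cE(t)=O(t^{1-p/2}e^{-\lambda_pt})$. For $p=p_b$ this is $o(e^{-2\lambda t})$, and (i) follows from \eqref{main} and \eqref{Dlim}.

For $p<p_b$, choose $p'\in(2,4]$ with $p'<p$ and $2\lambda_{p'}>\lambda_p$. Then $\cD(t)\le\mm_{p'}e^{-\lambda_{p'}t}$, so the quadratic terms in \eqref{main} are negligible. This proves the first claim of (ii).

If $\mu_0\{|v|>R\}\sim AR^{-p}$, then $U_0(z)\sim\frac{2A}{p-2}z^{1-p/2}$. Since $Z_t\le1$, it follows that $V_t(a)\sim\frac{2A}{p-2}a^{1-p/2}e^{-\lambda_pt}$ as $a\to\infty$, uniformly in $t$. Letting $\delta\downarrow0$ proves the second claim.

\medskip\emph{Part (iii).} Formula \eqref{main} implies $\cE\le C(H+e^{-2\lambda t})$ for large $t$. Taking $l=\lambda_pt$, we obtain
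\begin{equation}\label{Vsmall}
V_t(ct)=O(e^{-\lambda_pt})
\end{equation}
with $c=2\lambda_p$. We show that \eqref{Vsmall}, for any $c>0$, implies the conclusion.

Let $k=p/2-1$. Under the probability $e^{\lambda_pt}Z_t^k\,\PP$, the variable $X_t$ has mean $\beta t$, where $\beta=d\theta_k/dk>0$, and variance $O(t)$. By Chebyshev's inequality, for $\eps>0$ and large $t$,
\[
\PP\big(X_t\le(\beta+\eps)t\big)\ge\tfrac12e^{-\lambda_pt+k(\beta-\eps)t}.
\]
So \eqref{Vsmall} gives $U_0(ct\,e^{(\beta+\eps)t})\le Ce^{-k(\beta-\eps)t}$. Hence $U_0(z)=O(z^{-k'})$ for all $k'<k$. Since $\mu_0\{|v|^2>2z\}\le U_0(z)/z$, all moments of order less than $p$ are finite.

\medskip\emph{The criterion.} By Proposition \ref{Pdoub} with $\sigma=2\lambda$,
\begin{equation}\label{levels}
V_t(a)\le C\max\{1,(a'/a)^m\}\big(V_t(a')+e^{-2\lambda t}\big)\qquad(a,a'>0).
\end{equation}
If \eqref{conj} holds, then \eqref{Vsmall} holds with $p=p_b$, and \eqref{levels} gives $V_t(t)=O(e^{-2\lambda t})$.

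Conversely, suppose that $V_t(t)=O(e^{-2\lambda t})$. The argument for (iii) gives $\mm_4<\infty$, so $\cD=O(e^{-\lambda t})$. By \eqref{levels}, $V_t(2l)\le Ce^{-2\lambda t}$ for $l\ge\lambda t$. For $1\le l\le\lambda t$ and large $t$, it gives $V_t(2l)\le Ct^me^{-2\lambda t}<e^{-l}$. Thus $\cE=O(e^{-2\lambda t})$, and \eqref{main} gives \eqref{conj}.\qed

\subsection{Proof of Theorem \ref{T3}}

We use the theorem of Ikenberry and Truesdell \cite{IT}: the moments solve a closed triangular system, so each of them is bounded and is a finite sum of terms $ct^je^{-\varsigma t}$ with real $\varsigma\ge0$. For singular kernels the system follows by truncation, since its coefficients converge by \eqref{Bbound}.

We may assume $\sigma\ge2\lambda$. Take $\kappa\in(\theta_m,\theta_{m+1})$ and $N\ge2m+4$. Then
\[
V_t(2\ell)\le S_t(1)\le\mm_{2m+2}e^{-\theta_mt}=o(\eta).
\]
An eigenfunction of degree greater than $N$ has $\lambda_\varphi\ge\theta_{m+1}>\kappa$, so \eqref{mode} and \eqref{eta} give $\langle\varphi,u_t\rangle=O(\ell^C\eta)$. For the other nonconstant eigenfunctions, H\"older's inequality gives
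\[
\Big|\int\varphi\,d\mu_t-\langle\varphi,u_t\rangle\Big|=|\langle\varphi,f_t\rangle|\le\Big(\int f_t\,d\gamma\Big)^{2/3}\Big(\int|\varphi|^3d\mu_t\Big)^{1/3}\le C\eta^{2/3}.
\]
Hence \eqref{struct} gives $H=W_N/2+o(\eta)$.

The function $\omega=W_N+e^{-\sigma t}$ is positive, continuous, and equivalent to some $ct^je^{-\varsigma t}$ with $\varsigma\le\sigma<\kappa$. So \eqref{absorb} gives $\eta\le C\omega$, which proves the first claim.

If $\mu_0\ne\gamma$, then $W_{N_0}(0)>0$ for some $N_0$, because $\gamma$ is determined by its moments. Thus $W_N\ge W_{N_0}\ge ce^{-\sigma_0t}$ for some $\sigma_0$, all $N\ge N_0$ and large $t$. When $B=\infty$ we can take $\sigma>\sigma_0$, and then $H\sim W_N/2$.\qed

\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{Pdoub}}

The L\'evy measure $\nu_b$ of $X$ has mass $B>\sigma$. Choose $h>0$ with $\beta:=\nu_b[h,\infty)>\sigma$. The number $N_t$ of jumps of size at least $h$ up to time $t$ is Poisson with mean $\beta t$. By Chernoff's bound there is $\eps>0$ such that $\PP(N_t\le\eps t)\le e^{-\sigma t}$ for all $t$.

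The Mecke formula for Poisson processes \cite{LP} gives, for real $z$,
\[
\E\big[N_t\one_{X_t\le z+h}\big]=t\int_{[h,\infty)}\PP(X_t+j\le z+h)\,\nu_b(dj)\le\beta t\,\PP(X_t\le z).
\]
Hence $G(z)=\PP(X_t\le z)+e^{-\sigma t}$ satisfies $G(z+h)\le C_0G(z)$, where $C_0=\max(2,\beta/\eps)$. If $e^{mh}>C_0$, then
\[
\E\min\{1,e^{m(z-X_t)}\}\le G(z)+\sum_{k\ge0}e^{-mkh}G(z+(k+1)h)\le CG(z-\log2).
\]
Take $z=\log(|v|^2/a)$ and integrate against $|v|^2d\mu_0$. The claim follows from $|v|^2\one_{Z_t|v|^2\ge2a}\le2(|v|^2-a/Z_t)_+$.\qed

\subsection{Proof of Proposition \ref{Pzero}}

By Villani's theorem, truncation and lower semicontinuity, $\Delta_\rho(\mu_t)$ is nonincreasing in $t$ for every $\rho\in[0,1)$. The case $\rho=0$ is the first claim.

Next we recall the Fourier argument for weak convergence (cf.\ \cite{TV}). The function $d_t(R)=\sup_{|\xi|=R}|\hat\mu_t(\xi)-\hat\gamma(\xi)|/R^2$ is bounded, and continuous in $R>0$. For integrable $b$ and $s\le t$, \eqref{bob} gives
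\[
d_t(R)\le e^{-B(t-s)}d_s(R)+\int_s^te^{-B(t-\tau)}\int_0^1\big[x^2d_\tau(xR)+y^2d_\tau(yR)\big]b\,dx\,d\tau .
\]
Iteration yields $d_t(R)\le\E\,d_s(R\sqrt{Z_{t-s}})$. This inequality extends to all $b$ by truncation. Since $Z_t\to0$ in probability,
\[
\limsup_{t\to\infty}d_t(R)\le\limsup_{R'\downarrow0}d_s(R')\le Ce^{-3\lambda s/2}.
\]
As $s$ is arbitrary, $\mu_t$ converges weakly to $\gamma$.

For fixed $\rho<1$, the Lebesgue densities of $P_\rho\mu_t$ are uniformly bounded, have energy $3$, and converge pointwise to the Gaussian density. Hence $H(P_\rho\mu_t|\gamma)\to0$. By \eqref{deB}, $\limsup H(t)\le\Delta_\rho(\mu_{t_0})$. The right side tends to $0$ as $\rho\uparrow1$, by \eqref{fin}.\qed

\subsection{Proof of Proposition \ref{Pstatic}}

\emph{Proof of \eqref{E1} and \eqref{E2}.} The first bound in \eqref{E1} follows from $u^2+f\le C\Phi(F)$. For any $\psi$, Young's inequality $\psi F\le\Phi(F)+e^\psi-1$ gives
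\begin{equation}\label{young}
\int\psi\,d\mu\le H(\mu|\gamma)+\int(e^\psi-1)\,d\gamma .
\end{equation}
Take $\psi=c|v|^2\one_{|v|^2>2(1+\delta)\ell}$, with $c>0$ so small that $(1-2c)(1+\delta)>1$. The last integral is then at most $C_\delta\eta$. This bounds the first term of \eqref{E2}. Splitting at $|v|^2=4\ell$ gives the second bound in \eqref{E1}.

On the set $A=\{F>e^{\delta\ell/4}\}$ we have $\ell F\le C_\delta\Phi(F)$. Splitting again at $|v|^2=4\ell$ gives $\int_A|v|^2d\mu\le C_\delta\eta$. Thus, for $a=2(1+\delta)\ell$,
\[
J_\mu(a)\le6\int_A|v|^2d\mu+e^{\delta\ell/2}J_\gamma(a)\le C_\delta\eta+Ce^{\delta\ell/2}a^4e^{-a/2}\le C_\delta\eta .
\]

\medskip\emph{Proof of \eqref{low}.} Apply \eqref{young} to the sum of the disjointly supported functions
\[
\psi_1=(\Pi_Nu)\one_{|v|^2\le2\ell},\qquad\psi_2=(1-\delta)\big(|v|^2/2-(1+\delta)\ell\big)_+ .
\]
Since $\Pi_N$ has finite rank, $\sup|\psi_1|\le C_N\ell^{N/2}\sqrt\eta\to0$ and $\|\psi_1-\Pi_Nu\|=o(\sqrt\eta)$. Therefore
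\[
\int\psi_1d\mu-\int(e^{\psi_1}-1)\,d\gamma=\langle\psi_1,u+f\rangle-\tfrac12\|\psi_1\|^2+o(\eta)=\tfrac12\|\Pi_Nu\|^2+o(\eta).
\]
Also $\int(e^{\psi_2}-1)\,d\gamma\le C_\delta\ell^{1/2}e^{-(1+\delta)\ell}=o(\eta)$. This proves \eqref{low}.

\medskip\emph{Proof of \eqref{up}.} Put $G=P_\rho F=1+P_\rho u+P_\rho f$. By convexity,
\[
\Phi(G)\le\Phi(1+P_\rho u)+(P_\rho f)\log G .
\]
Let $q=\min(3,1+\rho^{-2})>2$. On $[-1,1]$ we have $\Phi(1+z)\le z^2/2+C|z|^q$. Hypercontractivity then gives
\[
\int\Phi(1+P_\rho u)\,d\gamma\le\tfrac12\|\Pi_Nu\|^2+\rho^{2N}\|u\|^2+C\|u\|^q .
\]

By \eqref{mehler}, \eqref{E1} and the Cauchy--Schwarz inequality,
\[
P_\rho f+|P_\rho u|^2\le C_\rho e^{|v|^2/2-\ell}.
\]
So $\log G\le o(1)$ on $\{|v|^2\le2\rho\ell\}$, and this region contributes at most $o(\eta)$ to $\int(P_\rho f)\log G\,d\gamma$. Outside it,
\[
\log G\le\Theta(v):=\big[C_\rho+(|v|^2/2-\ell)_+\big]\one_{|v|^2>2\rho\ell}.
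\]
It remains to bound $\int(P_\rho f)\Theta\,d\gamma=\int f\,P_\rho\Theta\,d\gamma$.

If $|z|^2\le2\rho^{-1/2}\ell$, the point $\rho z$ is at distance at least $c_\rho\sqrt\ell$ from the support of $\Theta$. So $P_\rho\Theta(z)=o(1)$ uniformly, and these $z$ contribute $o(\eta)$. For the other $z$ we use
\[
P_\rho\Theta(z)\le\tfrac12(|z|^2-2\ell/\rho^2)_++C_\rho(1+|z|).
\]
By \eqref{E2}, the $\mu$-integral of $1+|z|$ over these $z$ is $O(\eta/\sqrt\ell)$. Since $f\le F$, \eqref{up} follows.\qed

\subsection{Proof of Proposition \ref{Pgain}}

Write $\cH(G)=\int\Phi(G)\,d\gamma$ for $G\ge0$, and let $\Upsilon(z)=|z|\log(1+|z|)$. The function $\Upsilon$ is convex, $\Upsilon(z)\le z^2$, $\Upsilon(2z)\le4\Upsilon(z)$, and $\Upsilon(z-1)$ is comparable to $\Phi(z)$ on $[0,\infty)$. We need an inequality of Brezis--Lieb type: for every $\eps>0$,
\begin{equation}\label{BL}
|\Phi(z')-\Phi(z)|\le\eps\Phi(z)+C_\eps\Upsilon(z'-z)\qquad(z,z'\ge0).
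\end{equation}
If $|z'-z|\le\delta|z-1|$ with $\delta=\delta(\eps)$ small, the first term suffices. Otherwise $|z-1|$ and $|z'-1|$ are at most $(1+1/\delta)|z'-z|$, and the second term suffices.

By bilinearity and \eqref{lin}, the density of $\cQ_r[\mu]$ relative to $\gamma$ is
\[
G=P_r(2F_1-1)+G_2,\qquad F_1=\frac1{2B_r}\int\big(P_{y/r}R_y+P_{x/r}R_x\big)F\;b_r\,dx .
\]
Here $G_2$ is the conditional expectation of $(F(v)-1)(F(w)-1)$ given $v_*$, when $(v,w,x)$ has law $\gamma\otimes\gamma\otimes(b_r/B_r)dx$.

Jensen's inequality gives $\cH(F_1)\le\eta$. Since $\Upsilon(zz')\le|z|\Upsilon(z')+|z'|\Upsilon(z)$, it also gives
\[
\int\Upsilon(G_2)\,d\gamma\le2\int|F-1|\,d\gamma\int\Upsilon(F-1)\,d\gamma\le C\eta^{3/2}.
\]

Write $2F_1-1=F_2-F_3$, the difference of its positive and negative parts. Then $\cH(F_2)\le C\eta$. The function $F_3$ is at most $1$ and vanishes outside a set of $\gamma$-measure $O(\eta)$. By hypercontractivity, $\|P_rF_3\|^2\le(C\eta)^{2/(1+r^2)}=o(\eta)$. Hence $\int\Upsilon(G-P_rF_2)\,d\gamma=o(\eta)$. By Jensen's inequality, the same is true after applying $P_\rho$ to $G-P_rF_2$. So \eqref{BL} gives
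\[
\cH(G)-\cH(P_\rho G)=\cH(P_rF_2)-\cH(P_{\rho r}F_2)+o(\eta).
\]
Finally, $\tau\mapsto\cH(P_{e^{-\tau}}F_2)$ is nonnegative and convex, because the Fisher information decreases along the semigroup. The difference on the right is therefore at most $\cH(F_2)\log(1/\rho)/\log(1/r)$.\qed

\subsection{Proof of Proposition \ref{Ptail}}

\emph{Part (a).} We use a convexity argument of Povzner type. For a uniform angle $\phi$,
\[
|v_*|^2=y^2|v|^2+x^2|w|^2+2xy|v\times w|\cos\phi\le|v|^2+|w|^2 .
\]
Put
\[
n[\Psi]=\E_\nn\Psi(|v_*|^2)-\Psi(y^2|v|^2)-\Psi(x^2|w|^2).
\]
This vanishes for linear $\Psi$. It is nonnegative for convex $\Psi$ with $\Psi(0)=0$, by Jensen's inequality and superadditivity. Moreover,
\[
n[z^2]=2x^2y^2\big(|v|^2|w|^2+|v\times w|^2\big)\le4x^2y^2|v|^2|w|^2 .
\]
Under the hypotheses of (a), the functions $Kz^2\pm(\Psi-\alpha z^2)$ are convex, and $\Psi-\alpha z^2$ is linear on $[0,a]$. Therefore
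\[
\big|n[\Psi]-\alpha n[z^2]\big|\le4Kx^2y^2|v|^2|w|^2\,\one_{|v|^2+|w|^2>a}.
\]
Consequently $\mathcal N_s[\Psi]:=\iint\int_0^1n[\Psi]\,b\,dx\,d\mu_s\,d\mu_s$ satisfies
\begin{equation}\label{Nbound}
\big|\mathcal N_s[\Psi]-\alpha\lambda(15-e^{-3\lambda s}\operatorname{tr}\Sigma^2)\big|\le2\lambda KJ_s(a).
\end{equation}

Let $\mathcal A\Psi(z)=\int[\Psi(x^2z)+\Psi(y^2z)-\Psi(z)]\,b\,dx$. By symmetry in $(v,w)$, equation \eqref{eq} becomes
\[
\frac d{ds}\int\Psi(|v|^2)\,d\mu_s=\int\mathcal A\Psi(|v|^2)\,d\mu_s+\mathcal N_s[\Psi].
\]
For $0<\zeta\le1$ put $\Psi_\zeta(z)=\Psi(\zeta z)/\zeta$. The functions $\Psi_\zeta'$ and $z\Psi_\zeta''$ are bounded uniformly in $\zeta$. So the $\Psi_\zeta(|v|^2)$ are admissible test functions, and $|\mathcal A\Psi_\zeta(z)|\le Cz$. By the definition of $Z$, we have $\partial_\tau\E\Psi_{Z_\tau}=\mathcal A\,\E\Psi_{Z_\tau}$. Differentiating $s\mapsto\int\E\Psi_{Z_{t-s}}(|v|^2)\,d\mu_s$ gives
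\begin{equation}\label{duh}
\int\Psi(|v|^2)\,d\mu_t=\E\int\Psi_{Z_t}(|v|^2)\,d\mu_0+\int_0^t\E\,\mathcal N_s[\Psi_{Z_{t-s}}]\,ds .
\end{equation}
The function $\Psi_\zeta$ satisfies the hypotheses of (a) with $(\alpha,K,a)$ replaced by $(\zeta\alpha,\zeta K,a/\zeta)$. Insert \eqref{Nbound} in \eqref{duh} and use $\E Z_\tau=e^{-\lambda\tau}$. This proves (a).

\medskip\emph{Part (b).} Mollify $(z-a)_+$ with an even kernel of radius $\delta a$. The resulting convex function satisfies
\[
(z-a)_+\le\Psi(z)\le(z-(1-\delta)a)_+,\qquad0\le\Psi''\le C_\delta/a .
\]
Part (a), with $\alpha=0$ and level $(1-\delta)a$, gives the upper bound. For the lower bound, note that the last term of \eqref{duh} is nonnegative, and let $\delta\downarrow0$.

\medskip\emph{Part (c).} The bounds \eqref{E2} apply to $\mu_s$ with $\eta=\eta(s)$, and they are trivial when $\eta(s)=1$. By Proposition \ref{Pdoub}, part (b) and \eqref{E2},
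\[
S_t(\ell)\le4^mS_t(4\ell)\le C\big(U_t(4\ell)+e^{-\sigma t}\big)\le C\eta .
\]
In particular $M_t(a)\le C\eta$ for $a\ge\ell$.

We claim that
\begin{equation}\label{Mint}
\int_0^t\E\big[Z_{t-s}M_s(a/Z_{t-s})\big]ds\le CM_t(a)\qquad(a>0).
\end{equation}
Write $Z=Z_{t-s}$. The function $\zeta\mapsto\zeta^{-m}S_s(a/\zeta)$ is nonincreasing. So $Z$ and $Z^{-m}S_s(a/Z)$ have nonpositive covariance under the probability proportional to $Z^m\PP$. With \eqref{slow}, this gives
\[
\E[Z\,S_s(a/Z)]\le\frac{\E Z^{m+1}}{\E Z^m}\,\E S_s(a/Z)=e^{-(\theta_{m+1}-\theta_m)(t-s)}S_t(a).
\]
By \eqref{eta}, the other part of $M_s$ contributes at most $e^{-(\theta_{m+1}-\kappa)(t-s)}\eta(t)(\ell(t)/a)^m$. Both exponentials are integrable, so \eqref{Mint} holds.

For $\eps>0$ put
\[
A_\eps=\sup\Big\{\frac{J_s(a)}{M_s(a)+\eps}:\ s\ge0,\ a\ge2(1+\delta)\ell(s)\Big\}\le\frac9\eps .
\]
Since $\ell$ is nondecreasing and $Z\le1$, \eqref{Mint} gives
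\begin{equation}\label{Rb}
\cR_t(a)\le CA_\eps\big(M_t(a)+\eps\big)\qquad\text{for }a\ge2(1+\delta)\ell(t).
\end{equation}
Let $a_*\ge32$. For $a\ge a_*\ell(s)$, part (b), \eqref{Rb} and $M_s(a/8)\le8^mM_s(a)$ yield
\begin{align*}
J_s(a)\le6\int_{|v|^2>a/2}|v|^2d\mu_s\le12\,U_s(a/4)&\le12\,S_s(a/8)+\frac Ca\cR_s(a/8)\\
&\le C\Big(1+\frac{A_\eps}{a_*}\Big)\big(M_s(a)+\eps\big),
\end{align*}
where $C$ does not depend on $a_*$ or $\eps$. For $2(1+\delta)\ell(s)\le a\le a_*\ell(s)$, \eqref{E2} gives $J_s(a)\le C_\delta\eta(s)\le C_\delta a_*^mM_s(a)$.

Choosing $a_*\ge2C$, we obtain $A_\eps\le C_\delta+A_\eps/2$. Thus $A_\eps$ is bounded independently of $\eps$. Letting $\eps\downarrow0$ in the definition of $A_\eps$ and in \eqref{Rb} completes the proof.\qed

\end{document}
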